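\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\let\le\leqslant
\let\ge\geqslant
\let\sm\smallsetminus
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\GL{GL}
\newcommand\g{\mathfrak g}
\newcommand\uu{\mathfrak u}
\newcommand\q{\mathfrak q}
\newcommand\m{\mathfrak m}
\newcommand\Z{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\Gm{\mathbb G_m}
\newcommand\Gad{G^{\mathrm{ad}}}

\title[Normal structure of isotropic groups: a short proof]
{A short proof of the normal structure theorem for isotropic reductive groups}
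\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a reductive group scheme of isotropic rank at least 2 over a commutative ring $R$,
with irreducible root system and invertible structure constants. A.\,Stavrova and A.\,Stepanov
proved that a subgroup of $G(R)$ normalized by the elementary subgroup lies between
$E(R,\q)$ and $C(R,\q)$ for exactly one ideal $\q$. We give a short proof of this theorem,
including the level computation that the original proof imports. The level is found by applying
Burnside's theorem to one root space, and unipotents are extracted by commuting with the root
subgroups of a longest root and its negative. Neither generic elements nor the simplicity theorem
of Tits are needed.
\end{abstract}

\maketitle

%%==========================================================
\section{Introduction}

Let $G$ be a reductive group scheme over a commutative ring $R$~\cite{SGA}. When $R$ is a field and
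$G$ is isotropic and almost simple, a theorem of J.\,Tits~\cite{Tits} says that, apart from a few small
cases, the unipotent radicals of parabolic subgroups generate a subgroup of $G(R)$ that is simple
modulo its center. Over other rings reduction modulo an ideal gets in the way. What survives, as
H.\,Bass~\cite{Bass} discovered for $\GL_n$, is that a normal subgroup is trapped between two
congruence subgroups attached to the same ideal. A.\,Stavrova and A.\,Stepanov~\cite{SS} established
this for groups of isotropic rank $\ge2$. Our aim is a simpler proof of their theorem.

Let us fix the terminology. The group $G$ has isotropic rank $\ge2$ if each of its nontrivial semisimple
normal subgroups contains $\Gm^2$. A parabolic subgroup $P$ is called proper if it is proper in every
geometric fiber. We write $P^-$ for an opposite subgroup and $U_P$ for the unipotent radical.
In the situation of the theorem below, the group $E(R)=\langle U_P(R),U_{P^-}(R)\rangle$ is the same for
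all proper $P$~\cite{PS}; it is called the elementary subgroup.

For an ideal $\q$, the kernel of $G(R)\to G(R/\q)$ is denoted by $G(R,\q)$, and the preimage of the center
of $G(R/\q)$ by $C(R,\q)$. Put $U_P(\q)=U_P(R)\cap G(R,\q)$, and let $E_P(R,\q)$ be the smallest normal
subgroup of $E(R)$ containing $U_P(\q)$ and $U_{P^-}(\q)$. The structure constants of an irreducible root
system are $\pm1$ in the simply laced case, $\pm1,\pm2$ for $B_n$, $C_n$, $F_4$, and $\pm1,\pm2,\pm3$ for $G_2$.

\begin{thm}[Stavrova--Stepanov]\label{thm:main}
Let $G$ be a reductive group scheme of isotropic rank $\ge2$ over a commutative ring $R$. Assume that the
geometric fibers of $G$ at the maximal ideals of $R$ have irreducible root systems, whose structure constants
are units of $R$.
\begin{enumerate}
\item[(i)] For every proper parabolic subgroup $P$ and every ideal $\q$, the group $E_P(R,\q)$ equals
$[G(R,\q),E(R)]$. It is therefore independent of $P$, and is denoted by $E(R,\q)$.
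\item[(ii)] If a subgroup $H\le G(R)$ is normalized by $E(R)$, then there is exactly one ideal $\q$ with
$$E(R,\q)\le H\le C(R,\q).$$
\end{enumerate}
\end{thm}

The reader will find the history of the problem in~\cite{SS}. The following works are the closest to ours.

\begin{itemize}
\item J.\,Wilson~\cite{Wilson} and I.\,Golubchik~\cite{Gol} treated $\GL_n$ over all commutative rings.
Chevalley groups were handled by L.\,Vaserstein~\cite{Vas} and E.\,Abe~\cite{Abe}, using localization.
\item A.\,Stepanov~\cite{Step} found another proof for Chevalley groups. It extracts unipotents from a Gauss
cell, and reaches that cell by means of the generic element of $G$.
\item V.\,Petrov and A.\,Stavrova~\cite{PS} introduced relative roots and the group $E(R)$. The centralizer of
$E(R)$ was computed in~\cite{KS}, and its perfectness was proved in~\cite{LS}.
\item A.\,Stavrova~\cite{StCong} carried out the level computation for isotropic groups: a normal subgroup of
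$E(R)$ meets all relative root subschemes along one and the same ideal.
\item The proof of Theorem~\ref{thm:main} in~\cite{SS} develops the method of~\cite{Step}, and relies
on~\cite{Tits,PS,KS,LS,StCong}. We know of no other proof in this generality.
\item More recent papers deal with particular families, such as twisted Chevalley groups~\cite{GM} and odd
orthogonal groups over rings where $2$ is not invertible~\cite{Dan}.
\end{itemize}

We keep the usual frame, due to Bass. One shows that a noncentral subgroup $H$ contains a nontrivial
unipotent element, and that the normal closure of such an element contains $E(R,\q)$ for some $\q\ne0$.
Both halves are simplified.

For the level computation (\S\,\ref{sec:level}) we consider the leading terms of unipotent elements of $H$.
They form an additive subgroup of the Lie algebra that is stable under many brackets, and Burnside's theorem
for the highest root space produces the ideal. For the extraction (\S\,\ref{sec:extr}) we use a longest relative
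root. The centralizer of its root subgroup lies in a parabolic subgroup, so the short argument of~\cite{Step} for
the Gauss cell works in the isotropic case too. A general element is moved into the cell by one commutator. The
cell is open, so this can be checked without any injectivity of localization maps. The generic element, the
theorem of Tits and the reduction modulo the Jacobson radical all become unnecessary.

Besides general facts on reductive group schemes, we quote only the theorem of~\cite{PS} that defines $E(R)$,
and the construction of relative roots and root elements. The main results of~\cite{KS,LS,StCong} and the lemmas
proved in~\cite{SS} are not used.

%%==========================================================
\section{Notation and conventions}\label{sec:not}

Rings are commutative and unital. We write ${}^yx=yxy^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. Recall that $[X,Y]$ is
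normalized by $Y$ when $Y$ is a subgroup. An element of $G(R)$ and its images over localizations of $R$ are
denoted by the same letter.

Until \S\,\ref{sec:proof}, $K$ is a connected ring and $G$ is a reductive group scheme over $K$ whose derived
subgroup contains $\Gm^2$. The root system $\Phi$ of the geometric fibers is irreducible, and its structure
constants are invertible in $K$. The letter $R$ stands for an arbitrary $K$-algebra, and
$$\g=\Lie(\Gad)\otimes_KR.$$
The kernel of the action $\Ad$ of $G$ on this Lie algebra is the scheme-theoretic center. We identify the unipotent
radicals of corresponding parabolic subgroups of $G$ and $\Gad$.

A submodule of a finitely generated module is the whole module if it spans every geometric fiber. A homomorphism of
finitely generated projective modules is injective if it is injective on every geometric fiber. Hence the
statements on $\g$ in \S\S\,\ref{sec:roots} and~\ref{sec:lie} need to be checked only when $R$ is an algebraically
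closed field $k$. In that case let $T$ be a maximal torus of $\Gad_k$, and let $e_a$, $a\in\Phi$, be the root vectors
of a Chevalley basis. Then
\begin{equation}\label{eq:nonzero}
[e_a,e_b]\ne0\quad\text{whenever }a+b\in\Phi\cup\{0\}.
\end{equation}
Indeed, for $a+b\in\Phi$ the coefficient of $e_{a+b}$ is a structure constant. If $c\ne\pm a$ is a root not orthogonal
to $a$, then $\ad[e_a,e_{-a}]$ multiplies $e_c$ by $\pm\langle c,a^\vee\rangle$, which is also a structure constant.
Further, if $\Pi$ is a base of $\Phi$ with highest root $\theta$, then
\begin{equation}\label{eq:highest}
\{z\in\g\mid [e_b,z]=0\text{ for all }b\in\Pi\}=ke_\theta.
\end{equation}
Indeed, the left side is $T$-stable. It meets $\Lie(T)$ trivially, since $\Pi$ is a basis of $X^*(T)$. It contains no
$e_a$ with $a\ne\theta$, since $a+b\in\Phi\cup\{0\}$ for some $b\in\Pi$.

%%==========================================================
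\section{Elementary subgroups and the Gauss cell}

Under our assumptions the main theorem of~\cite{PS} reads as follows.

\begin{thm}[{\cite[Theorem 1]{PS}}]\label{thm:PS}
The group $E(R)=\langle U_P(R),U_{P^-}(R)\rangle$ does not depend on the proper parabolic subgroup $P$ of $G_R$,
and is normal in $G(R)$.
\end{thm}

\begin{lem}[{\cite[Exp.~XXVI, 4.3.6 and 5.2]{SGA}}]\label{lem:gauss}
For a parabolic subgroup $P$, multiplication identifies $U_{P^-}\times P$ with an open subscheme of $G$, the
\emph{Gauss cell}. If $R$ is local, then $G(R)=U_P(R)\,U_{P^-}(R)\,P(R)$.
\end{lem}

The next lemma is proved by the familiar doubling trick, cf.~\cite{Stein,Vas}.

\begin{lem}\label{lem:double}
The group $E(R,\q)=E_P(R,\q)$ does not depend on the proper parabolic subgroup $P$ of $G_R$, and contains
$[G(R,\q),E(R)]$.
\end{lem}

\begin{proof}
Consider the $R$-algebra $R'=\{(r_1,r_2)\in R\times R\mid r_1-r_2\in\q\}$. A point of an affine $R$-scheme over $R'$ is a
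pair of $R$-points congruent modulo $\q$. Hence $E(R')$ is generated by the diagonal copy of $E(R)$ and the groups
$1\times U_P(\q)$ and $1\times U_{P^-}(\q)$. So it consists of the pairs $(e,ge)$ with $e\in E(R)$ and
$g\in E_P(R,\q)$, and
$$E_P(R,\q)=\{g\mid(1,g)\in E(R')\}.$$
By Theorem~\ref{thm:PS} the right side does not depend on $P$. By the same theorem, $E(R')$ contains
$[(1,g),(e,e)]=(1,[g,e])$ for all $g\in G(R,\q)$ and $e\in E(R)$.
\end{proof}

%%==========================================================
\section{Relative roots}\label{sec:roots}

We recall the description of relative roots from~\cite{PS} and~\cite[Lemma 3.6]{StMulti}; see also~\cite[\S\,2]{StCong}.
There is a group $\Gamma$ of automorphisms of the Dynkin diagram $D$ of $\Phi$ with the following property. Let $L$ be a
Levi subgroup of a parabolic $K$-subgroup of $\Gad$, and let $S$ be the maximal split torus in the center of $L$. Then
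there is a $\Gamma$-invariant subset $J\subseteq D$ such that, for every geometric fiber and every maximal torus $T$ of
$L_k$, the set $D$ can be identified with a base of $\Phi$ so that the restriction map
$$\pi\colon X^*(T)=\Z\Phi\to X^*(S)$$
is onto, and its kernel is generated by $D\sm J$ and the differences $a-\sigma a$, where $a\in J$, $\sigma\in\Gamma$.

Thus the rank of $S$ is the number of $\Gamma$-orbits in $J$. It is at least 2 when $L$ is the centralizer of a
two-dimensional split torus, which is a Levi subgroup by~\cite[Exp.~XXVI, 6.1]{SGA}. Enlarging the parabolic subgroup, we
keep just two orbits. From now on $L$ and $S$ are fixed, and \emph{$S$ has rank $2$}.

Put $\Psi=\pi(\Phi)\sm\{0\}$. The weight decomposition under $S$ is $\g=\g_0\oplus\bigoplus_{\alpha\in\Psi}\g_\alpha$, and each
$\g_\alpha$ is projective of constant positive rank. We say that $a\in\Phi$ \emph{lies over} $\pi(a)$.

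Let $W$ be the group generated by $\Gamma$ and the reflections in the roots of $D\sm J$. The kernel of $\pi$ on $\RR\Phi$ is
spanned by the vectors $x-wx$, $w\in W$. So we can identify $V=X^*(S)\otimes\RR$ with the Euclidean plane of $W$-fixed vectors
in $\RR\Phi$. Then $\pi$ is the orthogonal projection onto $V$, that is, averaging over $W$. The scalar product on $V$ does not
depend on the fiber: up to a factor it is dual to the form $\sum_\alpha\operatorname{rk}(\g_\alpha)\alpha^2$.

The following lemma is known, see~\cite[Lemma 4]{PS} and~\cite{Kostant}. We prove it by averaging, as is done for a related
statement in~\cite[\S\,5]{SS}.

\begin{lem}\label{lem:avg}
Let $\alpha,\beta\in\Psi$.
\begin{enumerate}
\item[(i)] If $(\alpha,\beta)<0$, then for every root $a$ over $\alpha$ there is a root $b$ over $\beta$ with
$a+b\in\Phi\cup\{0\}$. In particular, $\alpha+\beta\in\Psi\cup\{0\}$.
\item[(ii)] If $\alpha+\beta\in\Psi$, then every root over $\alpha+\beta$ is the sum of a root over $\alpha$ and a root over
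$\beta$. Consequently $[\g_\alpha,\g_\beta]=\g_{\alpha+\beta}$, the left side being the additive span of the brackets.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For any $b$ over $\beta$, the number $(\alpha,\beta)$ is the mean of the numbers $(a,wb)$, $w\in W$. One of them is negative,
and $wb$ lies over $\beta$.

(ii) The vector $\alpha+\beta$ has positive scalar product with $\alpha$ or $\beta$, say with $\alpha$. Apply (i) to
$\alpha+\beta$ and $-\alpha$, and then use~\eqref{eq:nonzero}.
\end{proof}

A base $\Pi$ of $\Phi$ is \emph{compatible} with $\nu\in V$ if $(\nu,b)\ge0$ for all $b\in\Pi$. Call $\nu$ \emph{generic} if the
function $(\nu,\cdot)$ is injective on $\Psi\cup\{0\}$. A generic vector orders $\Psi$, and so defines the positive roots and the
highest root. A positive root is \emph{simple} if it is not the sum of two positive roots.

\begin{lem}\label{lem:simple}
A generic vector $\nu$ has exactly two simple roots $\delta_1,\delta_2$, and $(\delta_1,\delta_2)<0$. Any other positive root is
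the sum of a simple root and a positive root. Every element of a compatible base $\Pi$ lies over $0$, $\delta_1$ or $\delta_2$.
\end{lem}

\begin{proof}
The difference of two simple roots is not a root, so by Lemma~\ref{lem:avg}(i) they make no acute angles. They lie in an open
half-plane and span $V$, so there are two of them. Any other positive root $\xi$ is a sum of simple roots, and hence
$(\xi,\delta_i)>0$ for some $i$. Then $\xi-\delta_i$ is a root, and it is positive because $\delta_i$ is simple. The claim on $\Pi$
follows from Lemma~\ref{lem:avg}(ii). It shows that the basis of $V$ dual to $\delta_1,\delta_2$ consists of $\Pi$-dominant vectors.
As $\Phi$ is irreducible, two nonzero dominant vectors have positive scalar product. Inverting the Gram matrix gives
$(\delta_1,\delta_2)<0$.
\end{proof}

%%==========================================================
\section{Root elements and leading terms}

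A nonzero vector $\nu\in V$ grades $\g$ by giving $\g_\alpha$ the degree $(\nu,\alpha)$. The component of degree $i$ is denoted by
$\g^i$, the nonzero component of largest degree is called the \emph{top layer}, and $\uu_\nu=\bigoplus_{i>0}\g^i$. The weights of
nonnegative degree define a proper parabolic subgroup $P_\nu=L_\nu\ltimes U_\nu$ of $G$, opposite to
$P_{-\nu}$~\cite[Exp.~XXVI, 6.1]{SGA}. The group $L_\nu$ preserves each $\g^i$. By Theorem~\ref{thm:PS} we have
$U_\nu(R)\le E(R)$. Even when $\nu$ is a root, $U_\nu$ means this whole unipotent radical.

We use the root elements $X_\alpha(v)\in G(R)$, where $\alpha\in\Psi$ and $v\in\g_\alpha$, constructed
in~\cite[Theorem 2, Lemma 6]{PS} and~\cite[Lemma 3.9]{StMulti}. They are natural in $R$, satisfy $X_\alpha(0)=1$, and have the
following properties.
\begin{enumerate}
\item[(R1)] Suppose that $G$ splits over $R$, with a maximal torus $T\le L_R$ and root subgroups $x_a$. If $v=\sum t_ae_a$, then
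$X_\alpha(v)$ is the product of $\prod x_a(t_a)$ and of elements of root subgroups $x_c$ with $c$ over $2\alpha,3\alpha,\dots$
\item[(R2)] For $i>0$, the map $(v_\alpha)\mapsto\prod_{(\nu,\alpha)\ge i}X_\alpha(v_\alpha)$, with the factors in any fixed order, is an
isomorphism of schemes onto a closed subgroup $U^i_\nu$. For small $i$ this subgroup is $U_\nu$.
\end{enumerate}

The groups $U^i_\nu$ form a finite filtration of $U_\nu$ by normal subgroups of $P_\nu$. Define the \emph{leading term}
$$\ell_i\colon U^i_\nu(R)\to\g^i,\qquad \prod X_\alpha(v_\alpha)\mapsto\sum_{(\nu,\alpha)=i}v_\alpha.$$
It has the standard properties listed below. They can be checked after a faithfully flat extension that splits $G$. There
$\ell_i\bigl(\prod x_a(t_a)\bigr)=\sum_{(\nu,a)=i}t_ae_a$, and they follow from Chevalley's formulas.
\begin{enumerate}
\item[(L1)] The map $\ell_i$ is a surjective homomorphism with kernel $\bigcup_{j>i}U^j_\nu(R)$. If $p=lu'$ with $l\in L_\nu(R)$ and
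$u'\in U_\nu(R)$, then $\ell_i({}^pu)=\Ad(l)\ell_i(u)$.
\item[(L2)] If $u\in U^i_\nu(R)$ and $u'\in U^j_\nu(R)$, then $[u,u']\in U^{i+j}_\nu(R)$ and
$\ell_{i+j}([u,u'])=[\ell_i(u),\ell_j(u')]$.
\item[(L3)] If $u\in U^i_\nu(R)$ and $z\in\g^j$, then $\Ad(u)z=z+[\ell_i(u),z]$ plus terms of degree $>i+j$.
\end{enumerate}
In particular, $P_\nu$ stabilizes the top layer, and $\ell_i$ is an isomorphism when $\g^i$ is the top layer. So $X_\gamma$ is additive
if $\gamma$ is the highest root for a generic vector.

%%==========================================================
\section{Two lemmas on the Lie algebra}\label{sec:lie}

\begin{lem}\label{lem:cent}
\textup{(i)} For $\nu\ne0$, the centralizer of $\uu_\nu$ in $\g$ is the top layer.

\textup{(ii)} For $\gamma\in\Psi$, no nonzero element of $\uu_{-\gamma}$ centralizes $\g_\gamma$.
\end{lem}

\begin{proof}
The top layer centralizes $\uu_\nu$ for reasons of degree. So we have to show that the maps
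$\g/(\text{top layer})\to\Hom(\uu_\nu,\g)$ and $\uu_{-\gamma}\to\Hom(\g_\gamma,\g)$ are injective, and we may take $R=k$.

(i) Choose a base $\Pi$ compatible with $\nu$. The centralizer is graded. Each of its nonzero components is stable under the $\ad e_b$ with
$b\in\Pi$ of degree $0$, and these operators generate a nilpotent algebra. So the component contains a nonzero vector killed by them, and
hence by all $\ad e_b$, $b\in\Pi$. By~\eqref{eq:highest} the component contains $e_\theta$, so it has the largest degree.

(ii) The kernel is $T$-stable, and by Lemma~\ref{lem:avg}(i) and~\eqref{eq:nonzero} it contains no root vector.
\end{proof}

\begin{lem}\label{lem:burnside}
Let $\gamma$ be the highest root and $\delta_1,\delta_2$ the simple roots for a generic vector. Then $\End_R(\g_\gamma)$ is additively generated by
nonempty products of the operators $\ad[y',y]$, where $y'\in\g_{\delta_i}$, $y\in\g_{-\delta_i}$ and $i=1,2$.
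\end{lem}

\begin{proof}
The additive span $A$ of these products is an $R$-module, so we may take $R=k$. Choose a compatible base $\Pi$, and let $c\in\Pi$ lie over $0$. Take a
shortest chain in the Dynkin diagram from $c$ to a node that lies over some $\delta_i$, and let $b$ be the sum of its nodes other than $c$. Then
$b$ and $b+c$ are roots over $\delta_i$. The brackets $[e_{b+c},e_{-b}]$ and $[e_b,e_{-b-c}]$ show that $A$ contains $\ad e_c$ and $\ad e_{-c}$.

A nonzero $A$-stable subspace of $\g_\gamma$ contains a nonzero vector killed by all these $\ad e_c$. The remaining elements of $\Pi$ have positive
degree, so their root vectors kill $\g_\gamma$. By~\eqref{eq:highest} the subspace contains $e_\theta$. Every root over $\gamma$ is reached from
$\theta$ through roots by subtracting elements of $\Pi$, which necessarily lie over $0$. By~\eqref{eq:nonzero} the subspace is all of $\g_\gamma$.
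Burnside's theorem now gives $k+A=\End_k(\g_\gamma)$. Thus $A$ is an ideal of a matrix algebra, and it remains to see that $A\ne0$.

The root $\gamma$ is not simple, because $\delta_1+\delta_2\in\Psi$. Hence $\gamma-\delta\in\Psi$ for a simple root $\delta$. As
$[\g_\delta,\g_\gamma]=0$, Lemma~\ref{lem:avg}(ii) gives $[[\g_\delta,\g_{-\delta}],\g_\gamma]=[\g_\delta,[\g_{-\delta},\g_\gamma]]=\g_\gamma$.
\end{proof}

%%==========================================================
\section{Computation of the level}\label{sec:level}

For a subgroup $H\le G(R)$ normalized by $E(R)$ and a vector $\nu\ne0$, put
$$M_\nu(H)=\bigoplus_{i>0}\ell_i\bigl(H\cap U^i_\nu(R)\bigr).$$
This is an additive subgroup of $\uu_\nu$.

\begin{lem}\label{lem:lead}
If $\beta\in\Psi$ and $(\nu,\beta)\ge0$, then $[\g_\beta,M_\nu(H)]\subseteq M_\nu(H)$.
\end{lem}

\begin{proof}
For $(\nu,\beta)>0$ this follows from (L2). Let $(\nu,\beta)=0$, and fix $i>0$. By a \emph{monomial} we mean an operator
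$\ad y_1\cdots\ad y_n$ on $\g^i$, where $y_j\in\g_{\beta_j}$ and all $\beta_j$ are roots on the ray of $\beta$. Its \emph{weight} is
$|\beta_1+\dots+\beta_n|$. Monomials of large weight vanish. Let $B_{>t}$ be the additive span of the monomials of weight $>t$; it is an $R$-module.
We claim that, on $\g^i$,
\begin{equation}\label{eq:exp}
\Ad X_{\beta_j}(y_j)\in1+\ad y_j+B_{>|\beta_j|}.
\end{equation}
This can be checked after a faithfully flat extension that splits $G$. If $b$ has degree $0$, then $x_b(t)$ acts on $\g^i$ as
$\sum_r t^r(\ad e_b)^r/r!$. The $r$-th divided power kills $e_a$ unless $a+rb$ is a root, and in that case $r!$ is a product of structure constants,
hence a unit. So~\eqref{eq:exp} follows from (R1).

By (L1), the operator $\prod_j(\Ad X_{\beta_j}(y_j)-1)$ preserves $M_\nu(H)\cap\g^i$. By~\eqref{eq:exp}, it differs from $\ad y_1\cdots\ad y_n$ by
monomials of greater weight. Descending induction on the weight shows that all monomials preserve $M_\nu(H)\cap\g^i$.
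\end{proof}

\begin{prop}\label{prop:gen}
Let $\gamma$ be the highest root for a generic vector $\nu$. Then for every ideal $\q$ of $R$
$$E(R,\q)=[X_\gamma(\q\g_\gamma),E(R)]=[E(R,\q),E(R)]=[G(R,\q),E(R)].$$
\end{prop}

\begin{proof}
Put $N=[X_\gamma(\q\g_\gamma),E(R)]$. We have $X_\gamma(\q\g_\gamma)\le E(R,\q)\le G(R,\q)$. So by Lemma~\ref{lem:double} it suffices to prove
$E(R,\q)\le N$. Since $N$ is normal in $E(R)$, it suffices to prove $U_\mu(\q)\le N$ for every nonzero $\mu\perp\gamma$. Write $M=M_\mu(N)$.

Order $\Psi$ by a generic vector close to $\mu$ that makes $\gamma$ positive. Then $(\mu,\cdot)\ge0$ on the positive roots. So one simple root $\delta$
lies on the ray of $\gamma$, and the other simple root $\eta$ has $(\mu,\eta)>0$. By Lemmas~\ref{lem:simple} and~\ref{lem:avg}(i) we have
$\eta+\gamma\in\Psi$. On the other hand $\eta+j\gamma\notin\Psi$ for $j\ge2$, because $(\nu,\eta)>-(\nu,\gamma)$. Hence, by (L1) and (R1), for
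$v\in\q\g_\gamma$ and $y\in\g_\eta$ the element $[X_\gamma(v),X_\eta(y)]\in N$ has leading term
$$\Ad(X_\gamma(v))y-y=[v,y].$$
Lemma~\ref{lem:avg}(ii) gives $\q\g_{\eta+\gamma}\subseteq M$, and then Lemma~\ref{lem:lead} gives
$\q\g_\eta=[\g_{-\gamma},\q\g_{\eta+\gamma}]\subseteq M$.

Any other root $\xi$ with $(\mu,\xi)>0$ equals $\eta+\xi'$ or $\delta+\xi'$ for a positive root $\xi'$. In the first case
$\q\g_\xi=[\g_{\xi'},\q\g_\eta]$. In the second case $\q\g_\xi=[\g_\delta,\q\g_{\xi'}]$ and $(\mu,\xi')>0$. By Lemma~\ref{lem:lead} and induction on the
order, $\q\uu_\mu\subseteq M$.

Thus every $u\in U^i_\mu(R)\cap G(R,\q)$ has the same leading term as some $n\in N\cap U^i_\mu(R)$. The element $n^{-1}u$ again belongs to $G(R,\q)$,
and lies deeper in the filtration. By descending induction $u\in N$.
\end{proof}

\begin{prop}\label{prop:level}
Let $H\le G(R)$ be normalized by $E(R)$. If $H\cap U_\nu(R)\ne1$ for some $\nu\ne0$, then $E(R,\q)\le H$ for some ideal $\q\ne0$.
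\end{prop}

\begin{proof}
A small perturbation of $\nu$ can only enlarge $U_\nu$, so we may assume that $\nu$ is generic. Let $\gamma$ be its highest root. By
Lemma~\ref{lem:lead}, the nonzero component of $M_\nu(H)$ of largest degree centralizes $\uu_\nu$. By Lemma~\ref{lem:cent}(i) it lies in $\g_\gamma$.
Therefore the additive group
$$Y=\{v\in\g_\gamma\mid X_\gamma(v)\in H\}$$
is nonzero.

Let $\delta$ be a simple root, and let $\mu\perp\delta$ be a nonzero vector that is nonnegative on the positive roots. Then $\uu_\mu\subseteq\uu_\nu$, so by
Lemma~\ref{lem:cent}(i) the module $\g_\gamma$ lies in the top layer for $\mu$. The leading term map onto that layer is an isomorphism, so
$Y=M_\mu(H)\cap\g_\gamma$. For $v\in Y$, $y'\in\g_\delta$ and $y\in\g_{-\delta}$, Lemma~\ref{lem:lead} now gives
$$[[y',y],v]=[y',[y,v]]\in Y.$$
By Lemma~\ref{lem:burnside}, $Y$ is stable under all of $\End_R(\g_\gamma)$.

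Take $0\ne v\in Y$ and put $\q=\{f(v)\mid f\in\Hom_R(\g_\gamma,R)\}$. This ideal is nonzero because $\g_\gamma$ is projective. The endomorphisms
$z\mapsto f(z)w$, $w\in\g_\gamma$, show that $\q\g_\gamma\subseteq Y$. So $E(R,\q)\le H$ by Proposition~\ref{prop:gen}.
\end{proof}

%%==========================================================
\section{Extraction of unipotents}\label{sec:extr}

In this section $G$ is adjoint, so that $\Ad$ is faithful. Let $\gamma\in\Psi$ be a root of \emph{maximal length}. By the Cauchy--Schwarz inequality, the top
layer for the vector $\gamma$ is $\g_\gamma$. Everything said about $\gamma$ applies to $-\gamma$ as well.

\begin{lem}\label{lem:centU}
If $h\in P_\nu(R)$ commutes with the image of $U_\nu(K)$, then $h\in U_\nu(R)$.
\end{lem}

\begin{proof}
Write $h=lu$ with $l\in L_\nu(R)$ and $u\in U_\nu(R)$. By (L1) and $R$-linearity, $\Ad(l)$ is trivial on $\g^i$ for all $i>0$. Let $i\le0$, and suppose that
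$\Ad(l)$ is trivial in all degrees $>i$. For $z\in\g^i$ and $y\in\uu_\nu$ we get
$$[\Ad(l)z-z,y]=\Ad(l)[z,y]-[z,y]=0.$$
So $\Ad(l)z-z$ lies both in $\g^i$ and, by Lemma~\ref{lem:cent}(i), in the top layer. Hence it is zero. By induction $\Ad(l)=1$, and $l=1$.
\end{proof}

\begin{lem}\label{lem:centX}
If $h\in G(R)$ commutes with $X_\gamma(w)$ for all $w$ in a generating set of the $R$-module $\g_\gamma$, then $h\in P_\gamma(R)$.
\end{lem}

\begin{proof}
Grade $\g$ by the vector $\gamma$, and let $F$ be the module of vectors fixed by all these $X_\gamma(w)$. It is stable under $h^{\pm1}$. By (L3) it contains
$\uu_\gamma$. Again by (L3), the lowest component of a nonzero $z\in F$ centralizes $\g_\gamma$, so its degree is nonnegative by Lemma~\ref{lem:cent}(ii). Then
(L3) reads $\Ad(X_\gamma(w))z=z+[w,z]$, since there is nothing above the top layer. Therefore $[\g_\gamma,F]=0$.

In particular $[\g_\gamma,\Ad(h^{-1})\uu_\gamma]=0$, that is, $\Ad(h)\g_\gamma$ centralizes $\uu_\gamma$. Lemma~\ref{lem:cent}(i) gives
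$\Ad(h)\g_\gamma\subseteq\g_\gamma$.

Since $P_\gamma$ is closed, we may now assume that $R$ is local. By Lemma~\ref{lem:gauss} we have $h=uvp$ with $u,p\in P_\gamma(R)$ and $v\in U_{-\gamma}(R)$.
Then $\Ad(v)\g_\gamma\subseteq\g_\gamma$. If $v\ne1$, then by (L3) its nonzero leading term centralizes $\g_\gamma$, contrary to Lemma~\ref{lem:cent}(ii).
So $v=1$.
\end{proof}

The first two steps of the next proof are modeled on the split case, see~\cite[Theorem 1]{VS} and~\cite[Lemma 4.2]{Step}. The commutator in the third step is
applied in~\cite{Step,SS} to the generic element; here it is applied to the elements of $H$ themselves.

\begin{prop}\label{prop:extr}
Let $H\le G(R)$ be normalized by $E(R)$. If $H\cap U_\nu(R)=1$ for all $\nu\ne0$, then $H=1$.
\end{prop}

\begin{proof}
Fix a nonzero $\mu\perp\gamma$, and let $\Omega=U_{-\mu}P_\mu$ be the Gauss cell. The elements $X_{\pm\gamma}(w)$ belong to $L_\mu$.

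\smallskip
\emph{Step 1: $H\cap P_\nu(R)=1$ for all $\nu\ne0$.}
If $h\in H\cap P_\nu(R)$, then $[h,U_\nu(R)]\le H\cap U_\nu(R)=1$. By Lemma~\ref{lem:centU}, $h\in H\cap U_\nu(R)=1$.

\smallskip
\emph{Step 2: $H\cap\Omega(R)=\{1\}$.}
Let $h=vp\in H$ with $v\in U_{-\mu}(R)$ and $p\in P_\mu(R)$. For $\nu=-\mu+\varepsilon\gamma$ with small $\varepsilon>0$, the group $U_\nu(R)$ contains both
$U_{-\mu}(R)$ and $X_\gamma(\g_\gamma)$. We use descending induction on the position of $v$ in the filtration of $U_\nu(R)$. If $v=1$, then $h=1$ by Step~1.
Otherwise, for every $x\in X_\gamma(\g_\gamma)$ the element
$$v^{-1}[x,h]\,v=[v^{-1},x]\cdot[x,p]$$
lies in $H\cap\Omega(R)$, and $[v^{-1},x]$ is deeper in the filtration than $v$ by (L2). By induction this element is trivial. So $h$ commutes with
$X_\gamma(\g_\gamma)$. Then $h\in P_\gamma(R)$ by Lemma~\ref{lem:centX}, and $h=1$ by Step~1.

\smallskip
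\emph{Step 3: if $\m$ is a maximal ideal and $h\in H$ lies in $\Omega(R_\m)$, then $h$ lies in $L_\gamma(R_\m)$.}
Since $\Omega$ is open, there is $s\notin\m$ such that $h=vp$ over $R_s$, with $v\in U_{-\mu}(R_s)$ and $p\in P_\mu(R_s)$. Let $w\in\g_\gamma$, and let $t$ be a
variable. The coordinates (R2) of $[v,X_\gamma(tw)]\in U_{-\mu}(R_s[t])$ are polynomials in $t$ without constant term. Hence, for $x=X_\gamma(s^nw)$ with $n$ large,
$[v,x]$ is the image of some $u\in U_{-\mu}(sR)$. Put
$$y=ux\in E(R)\cap G(R,sR),\qquad c=[y,h^{-1}]\in H.$$
Modulo $s$ we have $c=1$. Over $R_s$ we have $y=vxv^{-1}$, and so
$$c=vxv^{-1}\cdot p^{-1}x^{-1}p=[v,x]\cdot[x,p^{-1}]\in\Omega(R_s).$$
Thus the morphism $c\colon\Spec R\to G$ sends every point into the open subscheme $\Omega$, which means that $c\in\Omega(R)$. By Step~2, $c=1$. The decomposition in
$\Omega$ is unique, so $[v,x]=[x,p^{-1}]=1$, and $h$ commutes with $x$ over $R_s$. As $w$ varies, the vectors $s^nw$ generate $\g_\gamma\otimes_RR_s$. So
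$h\in P_\gamma(R_s)$ by Lemma~\ref{lem:centX}. The same argument for $-\gamma$ gives $h\in P_{-\gamma}(R_s)$, and $P_\gamma\cap P_{-\gamma}=L_\gamma$.

\smallskip
\emph{Step 4.}
Let $h\in H$ and let $\m$ be a maximal ideal. It is enough to show that $h=1$ over $R_\m$. By Lemma~\ref{lem:gauss}, and because $U_\mu(R)$ maps onto $U_\mu(R/\m)$,
there is $u_0\in U_\mu(R)$ such that $u_0^{-1}h$ lies in $\Omega(R/\m)$. Then $u_0^{-1}hu_0$ lies there too. Replacing $h$ by this conjugate, we may assume that
$h\in\Omega(R_\m)$. By Step~3, $h\in L_\gamma(R_\m)$.

Now take any $u\in U_\gamma(R)$. Over $R_\m$ the element $[h,u]\in H$ lies in $U_\gamma$. By (R2) we have $U_\gamma\subseteq\Omega$: put the roots negative on $\mu$
first. So Step~3 applies to $[h,u]$, and over $R_\m$ this element lies in $U_\gamma\cap L_\gamma=1$. Lemma~\ref{lem:centU} for the ring $R_\m$ now gives
$h\in U_\gamma(R_\m)\cap L_\gamma(R_\m)=1$.
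\end{proof}

%%==========================================================
\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Suppose first that $G$ and $R$ are as in \S\,\ref{sec:not}. Part (i) is contained in Lemma~\ref{lem:double} and Proposition~\ref{prop:gen}. The latter also gives
\begin{equation}\label{eq:perf}
E(R,\q)=[E(R,\q),E(R)]\quad\text{for every ideal }\q.
\end{equation}

Let $H$ be normalized by $E(R)$, and let $\gamma$ be the highest root for some generic vector. Let $\q$ be the sum of all ideals $\q'$ with $E(R,\q')\le H$. Since
$X_\gamma$ is additive, $X_\gamma(\q\g_\gamma)\le H$. So $E(R,\q)\le H$ by Proposition~\ref{prop:gen}.

The kernel of the homomorphism $\varphi\colon G(R)\to\Gad(R/\q)$ lies in $C(R,\q)$, so it suffices to show that $\varphi(H)=1$. For any ideal $\q'\supseteq\q$, the
map $\varphi$ sends $U_\nu(\q')$ onto $U_\nu(\q'/\q)$. Hence it sends $E(R)$ onto the elementary subgroup of $\Gad(R/\q)$, and $E(R,\q')$ onto the relative elementary
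subgroup of level $\q'/\q$. Assume that $\varphi(H)\ne1$. Propositions~\ref{prop:extr} and~\ref{prop:level}, applied to $\Gad$ and $R/\q$, give an ideal
$\q'\supsetneq\q$ with $\varphi(E(R,\q'))\le\varphi(H)$. Thus
$$E(R,\q')\le H\cdot C(R,\q).$$
We have $[C(R,\q),E(R)]\le G(R,\q)$ and $[G(R,\q),E(R)]=E(R,\q)\le H$. So the identity $[hg,e]={}^h[g,e]\cdot[h,e]$ yields
$$[H\cdot C(R,\q),E(R)]\le H\cdot G(R,\q),\qquad[H\cdot G(R,\q),E(R)]\le H.$$
Applying~\eqref{eq:perf} twice we get $E(R,\q')\le H$, which contradicts the choice of $\q$. Hence $H\le C(R,\q)$.

For uniqueness, suppose that $E(R,\q_1)\le C(R,\q_2)$. Then $E(R,\q_1)\le G(R,\q_2)$ by~\eqref{eq:perf}. So $\q_1\g_\gamma\subseteq\q_2\g_\gamma$, and
$\q_1\subseteq\q_2$ because $\g_\gamma$ is faithfully flat.

It remains to treat arbitrary $G$ and $R$ as in the theorem. The reductive group $G$ and a torus $\Gm^2$ in its derived subgroup come by base change from a finitely
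generated subring $K\subseteq R$. We may assume that $K$ contains the inverses of the structure constants. Write $K$ as a finite product of connected rings $K_j$, and
correspondingly $R=\prod R_j$. The root system of $G_{K_j}$ is constant, and it occurs at a maximal ideal of $R_j$. So $G_{K_j}$ and $R_j$ are as in \S\,\ref{sec:not}.

The groups $G(R)$, $E(R)$, $E_P(R,\q)$, $G(R,\q)$ and $C(R,\q)$ are the products of the corresponding groups over the $R_j$. So (i) and the uniqueness in (ii) hold. Let
$\q_j$ be the ideal attached to the projection $H_j$ of $H$ to $G(R_j)$, and put $\q=\prod\q_j$. Then $H\le C(R,\q)$, and by~\eqref{eq:perf}
$$E(R_j,\q_j)\le[H_j,E(R_j)]=[H,E(R_j)]\le H$$
for every $j$. Hence $E(R,\q)\le H$.
\end{proof}

%%==========================================================
\begin{thebibliography}{StSt24}

\bibitem[Abe89]{Abe}
E.~Abe, \emph{Normal subgroups of Chevalley groups over commutative rings}, Contemp. Math. \textbf{83} (1989), 1--17.

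\bibitem[Bas64]{Bass}
H.~Bass, \emph{$K$-theory and stable algebra}, Publ. Math. IH\'ES \textbf{22} (1964), 5--60.

\bibitem[Dan26]{Dan}
L.~Danilevich, \emph{Normal structure of isotropic odd orthogonal groups}, arXiv:2601.00763.

\bibitem[GM25]{GM}
S.~M.~Garge and D.~H.~Makadiya, \emph{On normal subgroups of twisted Chevalley groups over commutative rings}, arXiv:2502.04766.

\bibitem[Gol73]{Gol}
I.~Z.~Golubchik, \emph{The full linear group over an associative ring}, Uspekhi Mat. Nauk \textbf{28} (1973), no.~3, 179--180.

\bibitem[Kos07]{Kostant}
B.~Kostant, \emph{Root systems for Levi factors and Borel--de Siebenthal theory}, arXiv:0711.2809.

\bibitem[KS10]{KS}
E.~Kulikova and A.~Stavrova, \emph{Centralizer of the elementary subgroup of an isotropic reductive group}, arXiv:1012.0278.

\bibitem[LS10]{LS}
A.~Luzgarev and A.~Stavrova, \emph{Elementary subgroup of an isotropic reductive group is perfect}, arXiv:1001.1105.

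\bibitem[PS09]{PS}
V.~Petrov and A.~Stavrova, \emph{Elementary subgroups of isotropic reductive groups}, St. Petersburg Math. J. \textbf{20} (2009), 625--644.

\bibitem[SGA3]{SGA}
M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem[Sta16]{StMulti}
A.~Stavrova, \emph{Non-stable $K_1$-functors of multiloop groups}, Canad. J. Math. \textbf{68} (2016), 150--178; arXiv:1404.7587.

\bibitem[Sta20]{StCong}
A.~Stavrova, \emph{On the congruence kernel of isotropic groups over rings}, Trans. Amer. Math. Soc. \textbf{373} (2020), 4585--4626.

\bibitem[StSt24]{SS}
A.~Stavrova and A.~Stepanov, \emph{Normal structure of isotropic reductive groups over rings}, J. Algebra \textbf{656} (2024); arXiv:1801.08748.

\bibitem[Ste71]{Stein}
M.~R.~Stein, \emph{Relativizing functors on rings and algebraic $K$-theory}, J. Algebra \textbf{19} (1971), 140--152.

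\bibitem[Ste17]{Step}
A.~Stepanov, \emph{A new look at the decomposition of unipotents and the normal structure of Chevalley groups}, St. Petersburg Math. J. \textbf{28} (2017), 411--419; arXiv:1512.02299.

\bibitem[Tit64]{Tits}
J.~Tits, \emph{Algebraic and abstract simple groups}, Ann. of Math. \textbf{80} (1964), 313--329.

\bibitem[Vas86]{Vas}
L.~N.~Vaserstein, \emph{On normal subgroups of Chevalley groups over commutative rings}, T\^ohoku Math. J. \textbf{38} (1986), 219--230.

\bibitem[VS08]{VS}
N.~A.~Vavilov and A.~K.~Stavrova, \emph{Basic reductions in the description of normal subgroups}, J. Math. Sci. \textbf{151} (2008), 2949--2960.

\bibitem[Wil72]{Wilson}
J.~S.~Wilson, \emph{The normal and subnormal structure of general linear groups}, Math. Proc. Cambridge Philos. Soc. \textbf{71} (1972), 163--177.

\end{thebibliography}

\end{document}
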